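# Fractional angular momentum of test atoms in any gapped quantum Hall liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two test atoms bound to vortices of a fractional quantum Hall liquid have been predicted to orbit as if their relative angular momentum were $M-\nu$, with $M$ an integer and $\nu$ the filling factor. We prove this on the sphere, for bosonic or fermionic liquids with any topological order. We assume only that the liquid is the nondegenerate, uniformly gapped ground state of a short-range repulsion in the lowest Landau level. The law holds for each sufficiently large orbit separately, with an error of order $M^{-1/2}$ up to logarithms of the system size. It follows from an asymptotic formula for the norm of a state with any fixed number of vortices, and the same analysis gives their fractional particle number and braiding phase. No plasma analogy, screening hypothesis or explicit ground state is used. For the $1/3$ Laughlin and bosonic Moore–Read states, whose gaps were recently established, the result is unconditional.

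---

In two dimensions the statistics of a pair of identical particles appears as an offset in its relative angular momentum, and for anyons this offset is a fraction [1,2]. The vortices of a fractional quantum Hall liquid have long been expected to provide an example [3,4]. Zhang, Sreejith, Gemelke and Jain [5] proposed making the offset visible by binding two such vortices to test atoms and imaging their orbits. From a mean-field count of enclosed vortices, supported by numerical calculations at $\nu=1/2$, $2/3$ and $3/4$, they predicted the radii $R^2=2(M-\nu)\ell^2/(1-\nu)$, where $\ell$ is the magnetic length. In this Letter we prove that this law is a consequence of the energy gap of the liquid.

Later studies of test particles in Laughlin and Moore–Read liquids [6–9] rest on plasma screening, on mean-field or adiabatic arguments, or on numerics. The closest rigorous result is that of Lambert, Lundholm and Rougerie [10], who treat a filled Landau level, where the statistics is not fractional, and leave the Laughlin case as a conjecture. On lattices, a gap is known to tie the statistics of unitarily inserted flux quanta to the Hall conductance [11–13]. Those theorems do not determine the orbits, because binding a vortex multiplies the wave function by a polynomial, and the orbits depend on the norm of the product. Nor does an appeal to universality suffice: deformations of a quasiparticle that vanish at large separation can change the extracted statistics by an amount of order one [14]. The recent proofs of uniform gaps for model Hamiltonians [15–17] make it natural to ask what the gap alone implies.

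Consider $N$ identical bosons or fermions at positions $w_j$ in the lowest Landau level (LLL) of a sphere threaded by $Q$ flux quanta [18], and define $\nu=N/(Q+1)$. Points are identified with their stereographic coordinates. For two points at angle $\vartheta$ we write $u_{xy}=\sin^2(\vartheta/2)$, and we measure distance by the rescaled chord $r_{xy}=\sqrt{Qu_{xy}}$. The Hamiltonian is a $k$-body pseudopotential interaction, with $k\ge2$ fixed:

$$H=\sum_{j_1<\dots<j_k}V_{j_1\dots j_k},\qquad V=\sum_l v_lP_l .\tag{1}$$

Each $P_l$ projects on a $k$-particle angular momentum multiplet. The number of terms, the strengths $v_l\ge0$, and the relative angular momenta ($kQ/2$ minus the total spin) are bounded independently of $Q$. For bosons we require that $\nu$ be bounded and that the contact term have strength bounded away from zero. For fermions we require that $\nu$ stay away from $1$. Our one substantive hypothesis is that the $N$-particle ground state $\Psi$, of energy $E$, obeys

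$$H-E\ \ge\ \Delta\,\bigl(1-|\Psi\rangle\langle\Psi|\bigr)\tag{2}$$

with $\Delta>0$ independent of $Q$. Being nondegenerate, $\Psi$ is rotationally invariant.

Following Ref. [5], we add two test atoms at $z$ and $z'$, each bound to a vortex:

$$\Psi(\{w_j\})\,P_M(z,z')\prod_j(w_j-z)(w_j-z').\tag{3}$$

The usual spherical weight factors are suppressed, and $P_M(z,0)=z^M$. The liquid now has flux $Q+2$. The test atoms have flux $Q_t=O(Q)$ and magnetic length $\ell$. With $z'=0$ and $u=u_{z0}$, their pair correlation function is

$$g_M\propto u^M(1-u)^{Q_t-N-M}F(z,0),\qquad F(a_1,\dots,a_n)=\Bigl\langle\prod_{i,j}u_{a_iw_j}\Bigr\rangle_\Psi .\tag{4}$$

Here $F$ is the squared norm of the state with vortices at the $a_i$. For reference, in the absence of the liquid $g_M$ peaks at a physical chord distance $R$ with $R^2=2Q_t\ell^2u=2M\ell^2$.

We now state how the liquid changes this. Let $\tilde O(Y)$ denote a quantity bounded by $Y$ times a fixed power of $\ln Q$. Under hypothesis (2) there is a constant $A$, larger than all these powers, such that the following holds for large $Q$. For every $M$ with $(\ln Q)^{3A}\le M<Q_t-N$, every peak of $g_M$ lies at a radius satisfying

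$$R_M^2=2\ell^{*2}\Bigl[M-\nu+\tilde O\bigl(M^{-1/2}\bigr)\Bigr],\qquad \ell^{*2}=\frac{\ell^2Q_t}{Q_t-\nu(Q+2)}.\tag{5}$$

When both species see the same field, $Q_t=Q+2$ and $\ell^{*2}=\ell^2/(1-\nu)$ exactly. The underlying result concerns any fixed number $n$ of vortices. If their smallest separation $r$ is at least $(\ln Q)^A$, then

$$F(a_1,\dots,a_n)=F_1^{\,n}\,(1+\varepsilon)\prod_{i<i'}\bigl(e\,u_{a_ia_{i'}}\bigr)^{-\nu},\qquad |\varepsilon|+|\nabla\varepsilon|=\tilde O(r^{-2}).\tag{6}$$

Here $F_1$ is the position-independent value of $F$ for one vortex, $e$ is the base of natural logarithms, and the gradient is with respect to any vortex position. Equation (6) is the spherical form of the screening law stated as a heuristic for Laughlin states in Ref. [10].

To obtain Eq. (5), differentiate with respect to $t=\ln|z|^2$. This gives $\partial_t\ln g_M=M-(Q_t-N)u+\partial_t\ln F$. The function $(1+|z|^2)^NF(z,0)$ is a polynomial in $|z|^2$ with nonnegative coefficients, because different powers of $z$ multiply states of different angular momentum. Hence $\partial_t\ln g_M\ge M-Q_tu$, which is positive for $r<(\ln Q)^A$. At larger $r$, Eq. (6) and $|\partial_t\varepsilon|\le r|\nabla\varepsilon|$ give $\partial_t\ln F=-\nu(1-u)+\tilde O(1/r)$. Every stationary point therefore obeys $(Q_t-N-\nu)u=M-\nu+\tilde O(1/r)$. This makes $r^2$ at least a constant times $M$, and Eq. (5) follows since $N+\nu=\nu(Q+2)$.

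Equation (6) also fixes the braiding phase. Let $\Psi_z$ be the $n$-vortex state with one factor $\prod_j(w_j-z)$, so that it is holomorphic in $z$ and $\|\Psi_z\|^2=(1+|z|^2)^NF$. Suppose that $z$ traverses a loop of length $\mathcal L$, staying at distance at least $r$ from the other vortices, and encloses a fraction $\mathcal A$ of the sphere and $n_{\rm enc}$ vortices. The Berry phase is

$$\mathrm{Im}\oint\partial_z\ln\|\Psi_z\|^2\,dz=2\pi\nu\bigl[(Q+n)\mathcal A-n_{\rm enc}\bigr]+\tilde O(\mathcal L/r^2).\tag{7}$$

We will further show that a cap of radius $r=\sqrt{Qu}\ge(\ln Q)^A$ around a single vortex holds on average

$$\nu(Q+2)u-\nu+\tilde O(1/r)\tag{8}$$

particles, which is $\nu$ fewer than the uniform background.

In the remainder of the article we prove Eqs. (6) and (8). We use the area measure $dx$ of total mass $Q+1$, in which $\Psi$ has density $\nu$. We divide the sphere into $O(Q)$ cells of diameter at most $1$, each containing a disk of fixed radius. Expectation in the distribution $|\Psi|^2$ is written $\mathbb E$, and

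$$\Lambda(h)=\sum_jh(w_j),\qquad \tilde\Lambda(h)=\Lambda(h)-\mathbb E\Lambda(h),\qquad f_a(x)=\ln u_{ax},\qquad K=\lceil\ln Q\rceil .$$

The positive constants $c,C$ are independent of $Q$ and of all positions. We write $X\lesssim Y$ for $X=\tilde O(Y)$, and call a quantity negligible if it is $O(Q^{-D})$ for every $D$. The argument rests on three properties of $\Psi$, which we derive from the gap afterwards.

(i) A cell holds more than $t$ particles with probability at most $Q^Ce^{-ct}$.

(ii) If $|X|,|Y|\le1$ depend on the particles in two regions a distance $d$ apart, then $|\mathrm{Cov}(X,Y)|\le Q^C\exp(-c\,d^{1/(k+1)})$.

(iii) For each fixed positive integer $p$, $\mathbb E\,e^{p\tilde\Lambda(f_a)}\le Q^C$.

A first consequence is that if $|h|\le\eta$ and $h$ is supported in $\mathcal N$ cells, then

$$\tilde\Lambda(h)\lesssim\eta\sqrt{\mathcal N}\tag{9}$$

outside an event of negligible probability. Indeed, by (i) we may set the contribution of a cell to zero when it holds more than $K^2$ particles. The centered contributions are then bounded by $\beta=2\eta K^2$. Sort the cells into $O(d^2)$ classes, within each of which they are at least $d=K^{3(k+1)}$ apart. By (ii), the moment of order $2K$ of the sum over one class differs from its value for independent terms by at most $(\mathcal N\beta)^{2K}Q^Ce^{-cK^3}\le\beta^{2K}$. That moment is thus at most $2(2K\mathcal N\beta^2)^K$. The sum therefore exceeds $K\beta\sqrt{\mathcal N}$ with probability at most $2(2/K)^K$, which is negligible.

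The main step is to show that vortices do not destroy the decay of correlations. For $s\in[0,1]^n$ let $f=\sum_is_if_{a_i}$, and weight the distribution by $W=e^{\Lambda(f)}/\mathbb Ee^{\Lambda(f)}$. Let $\kappa^s_p(h_1,\dots,h_p)$ be the joint cumulant of the $\Lambda(h_i)$ in the weighted distribution. Jensen's inequality for the denominator, and convexity together with (iii) for the numerator, give $\mathbb EW^2\le Q^C$. Negligible events therefore remain negligible.

We claim that for each $p$ there is a range $R_0\lesssim1$ with the following property. If each $h_i$ is bounded by $1$ and supported in one cell, and these cells are not all within $R_0$ of the first, then $\kappa^s_p$ is negligible, uniformly in $s$ and the $a_i$.

To prove this, take a point $x_0$ in the first cell. Consider the $p+n$ intervals $(L,L^{10}]$ with $L=K^{A_010^j}$, where $0\le j<p+n$ and $A_0$ is a large constant. Let $R_0$ be twice the upper end of the last interval. At least one interval contains none of the distances from $x_0$ to the vortices and to the centers of the other cells. Its $L$ splits the cells into an inner group and a nonempty outer group. It suffices to show that the weighted covariance of $X$ and $Y$ is negligible when these are products of $\Lambda(h_i)$ from the inner and outer groups, respectively.

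We insert buffer zones, in the spirit of Tikhomirov's treatment of weakly dependent variables [19]. Draw $K$ adjacent annuli of width $L$ about $x_0$, starting at radius $L^4$. Each vortex is within $L$ of $x_0$ or beyond $L^{10}$, so on the annuli $f$ differs from a constant $f_0$ by at most $CKL^{-3}$. Since $N$ is fixed, $f_0$ drops out of $W$, and

$$W=W_{\rm in}W_{\rm out}\prod_{j=1}^Ke^{\tau_j}.\tag{10}$$

Here $\tau_j$ is $\tilde\Lambda$ of the restriction of $f-f_0$ to annulus $j$. The first two factors depend on the particles inside and outside all the annuli. An annulus meets $O(L^5)$ cells, so Eq. (9) gives $\tau_j\lesssim L^{-1/2}$. For large $A_0$, all $|\tau_j|\le1/K$ outside a negligible event.

Fix $D$, and choose $t_{\rm in}$ with $\Pr(W_{\rm in}>t_{\rm in})\le Q^{-D}\le\Pr(W_{\rm in}\ge t_{\rm in})$, and likewise $t_{\rm out}$. By (ii), with probability at least $Q^{-2D}/2$ both thresholds are reached and $|\sum_j\tau_j|\le1$. Since $\mathbb EW=1$, this forces $t_{\rm in}t_{\rm out}\le6Q^{2D}$. Now set $W_{\rm in}$ and $W_{\rm out}$ to zero where they exceed their thresholds, and set $\tau_j$ to zero where $|\tau_j|>1/K$. By the Cauchy–Schwarz inequality, this changes $W$ by at most $Q^{C-D/2}$ in mean, with $C$ independent of $D$.

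With primes denoting an independent copy of the system, the covariance is $\frac12\mathbb E[WW'(X-X')(Y-Y')]$, where $|X|,|Y|\le N^p$. Write $e^{\tau_j+\tau_j'}=1+\delta_j$, with $|\delta_j|\le3/K$, and expand the product over $j$. The term containing every $\delta_j$ is at most $Q^{4D+C}(3/K)^K$, which is negligible. There are fewer than $2^K\le2Q$ other terms. Each omits an annulus, and so is a product of functions of two regions a distance $L$ apart, whose suprema have product at most $Q^{4D+C}$. Applying (ii) to each copy in turn, its expectation factorizes up to a negligible error. The inner factor is odd under exchange of the copies and has zero mean. Since $D$ was arbitrary, the claim follows.

We next use conservation of particle number to bound cumulants by gradients, as is known for the filled Landau level [20]. Write $\kappa^s_p=\int h_1(x_1)\cdots h_p(x_p)\,d\rho_p$, where $\rho_p$ is the symmetric signed measure built from the moment measures of the particles. By (i), its total variation on any product of cells is $\lesssim1$. For $p\ge2$, integrating out any one argument gives zero, because $\Lambda(1)=N$ does not fluctuate. Hence

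$$\kappa_p^s(h,\dots,h)=-\frac12\int[h(x_2)-h(x_1)]^2\prod_{i=3}^p[h(x_i)-h(x_1)]\,d\rho_p ,\tag{11}$$

since $-2h(x_1)\cdots h(x_p)$ is the only term of the expanded product that involves every variable. Polarization extends this to distinct $h_i$, with one difference for each function. The integrand is a finite sum of products of one-point functions, so distant cells contribute negligibly by the claim. For polynomially bounded $h_i$ we obtain

$$\kappa^s_p(h_1,\dots,h_p)\lesssim\int\prod_i\mathrm{osc}\,h_i(x)\,dx+Q^{-1},\tag{12}$$

where $\mathrm{osc}\,h(x)$ is the oscillation of $h$ within distance $2R_0$ of $x$. In the arguments of a cumulant we may replace $f_a$ by $\max(f_a,-K^2)$, since all moments of the resulting change in $\Lambda$ are negligible. Then $\mathrm{osc}f_a\lesssim\omega_a\equiv(1+r_{ax})^{-1}$.

The unweighted third cumulant is one order smaller than Eq. (12) suggests. When $x_1$ is farther than $4R_0$ from all singularities, expand each difference as $\nabla h(x_1)\cdot x_i$ plus a remainder, regarding $x_i$ as a vector in three dimensions. For $h=f_a$ the remainder is $\lesssim\omega_a^2$. The product of the three linear terms is odd under the half-turn about $x_1$. Its integral over all $x_2,x_3$ thus vanishes by rotational invariance, while distant cells again contribute negligibly. In Eq. (12) for $\kappa_3^0$, we may therefore replace one factor by the bound on its remainder and sum over the three choices. The same replacement is valid near a singularity $a$, where $\omega_a\lesssim\omega_a^2$.

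The second cumulant supplies the main term, through sum rules of the kind familiar for charged fluids [21]. Write $\kappa_2^0(h_1,h_2)=\int h_1\,\mathcal Ch_2\,dx$, with

$$\mathcal Ch(x)=\nu h(x)+\int g_c(u_{xy})h(y)\,dy .$$

The connected pair correlation $g_c$ is a polynomial in $u$ of degree at most $Q$, bounded by $Q^C$, and hence Lipschitz with constant $Q^C$. Property (ii), applied to very small disks, shows that it is negligible beyond $R_0$. Moreover $\int|g_c|\,dy\lesssim1$, and

$$\int g_c\,dy=-\nu,\qquad\int g_c\,u\,dy=-\frac{\nu}{Q+2}.\tag{13}$$

The first identity expresses fixed $N$. For the second, note that the LLL projection of $\cos\vartheta$ is $2J_z/(Q+2)$, and the total $J_z$ annihilates $\Psi$. The variance of $\Lambda(\cos\vartheta)$ is therefore

$$\nu\Bigl[\frac{Q+1}{3}-\frac{4\,\mathrm{Tr}J_z^2}{(Q+2)^2}\Bigr]=\frac{2\nu(Q+1)}{3(Q+2)} .$$

In terms of $g_c$, the same variance equals $-\frac23(Q+1)\int g_c\,u\,dy$.

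Now use Newton's theorem: the mean of $f_b$ over a circle $u_{xy}=u$ about $x$ that does not enclose $b$ is $f_b(x)+\ln(1-u)$. Up to negligible terms it gives $\mathcal Cf_b=c_1+\sigma_b$, where

$$c_1=\int g_c\ln(1-u)\,dy=\frac{\nu}{Q+1}+\tilde O(Q^{-2}).$$

The function $\sigma_b$ is circularly symmetric about $b$, is supported within $R_0$ of it, and has $\int|\sigma_b|\,dx\lesssim1$. Since $\int\mathcal Cf_b\,dx=0$, we have $\int\sigma_b\,dx=-(Q+1)c_1$. A second application of Newton's theorem, with $\int f_a\,dx=-(Q+1)$, yields

$$\kappa_2^0(f_a,f_b)=-\nu(1+\ln u_{ab})+\tilde O(Q^{-1}).\tag{14}$$

We can now assemble Eq. (6). Applying the fundamental theorem of calculus to $\ln\mathbb Ee^{\Lambda(f)}$ in each variable gives

$$\ln F=\sum_{I\ne\emptyset}\int_{[0,1]^I}\kappa^s_{|I|}(f_{a_i}:i\in I)\,ds ,\tag{15}$$

where $I$ runs over subsets of the vortices and $s_i=0$ for $i\notin I$. The one-element sets give $n\ln F_1$. For the rest we use $\int\omega_a^2\omega_b^2\,dx\lesssim r^{-2}$, valid for distinct vortices. By Eq. (12) and the inequality of arithmetic and geometric means, a cumulant of order at least four in which no vortex occurs more than twice is $\lesssim r^{-2}$. This disposes of $|I|\ge4$. For $|I|=3$, moving $s$ to zero costs a cumulant of that type. What remains is $\kappa_3^0(f_a,f_b,f_c)$, which is $\lesssim r^{-2}$ by the improved bound.

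For a pair $I=\{a,b\}$, call the integrand $G(s,s')$. Its mixed derivative is $\kappa_4(f_a,f_a,f_b,f_b)\lesssim r^{-2}$, so

$$G(s,s')=G(s,0)+G(0,s')-G(0,0)+\tilde O(r^{-2}).$$

By Taylor's formula, $G(s,0)-G(0,0)$ is controlled by $\kappa_3^0(f_a,f_a,f_b)$ and by $\kappa_4(f_a,f_a,f_a,f_b)$ with only the vortex $a$ in the weight. These distributions are invariant under the half-turn about $a$, which takes $b$ to some $b'$. We may therefore replace $f_b$ by $\bar f=(f_b+f_{b'})/2$, whose gradient vanishes at $a$.

For $r_{ax}\le r/2$ this gives $\mathrm{osc}\bar f\lesssim(r^2\omega_a)^{-1}$, and elsewhere $\mathrm{osc}\bar f\lesssim\omega_b+\omega_{b'}$. The remainder in the linear expansion of $\bar f$ is $\lesssim\omega_b^2+\omega_{b'}^2$. Both cumulants are consequently

$$\lesssim\int\bigl[\omega_a^3\,\mathrm{osc}\bar f+\omega_a^2(\omega_b^2+\omega_{b'}^2)\bigr]dx+Q^{-1}\lesssim r^{-2}.$$

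The same holds with $a$ and $b$ interchanged. Thus $G(s,s')=G(0,0)+\tilde O(r^{-2})$, and Eq. (14) proves the bound on $\varepsilon$.

The bound on $\nabla\varepsilon$ follows from analyticity. Center the stereographic coordinate on $a_1$ and move that vortex to $z$. Then $1+\varepsilon$ is a constant times

$$\langle\Psi_{z'}|\Psi_z\rangle\,(1+z\bar z')^{-N-\nu(n-1)}\prod_{i\ge2}\bigl[(1-z/a_i)(1-\bar z'/\bar a_i)\bigr]^\nu ,$$

evaluated at $z'=z$. This expression is holomorphic in $(z,\bar z')$ for $|z|,|z'|<Q^{-1/2}$. By the Cauchy–Schwarz inequality and the estimate just proved, the resulting extension of $\varepsilon$ is bounded by $C$ there. Along any line $z=te^{i\varphi}/\sqrt Q$, $\varepsilon$ therefore extends to a bounded analytic function on $|t|<1$. Its Taylor polynomial of degree $2K$ approximates it to $O(1/Q)$ on $[-\frac12,\frac12]$. Bernstein's inequality for that polynomial gives $\nabla\varepsilon\lesssim r^{-2}$, completing Eq. (6).

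For Eq. (8), let $h$ be the indicator of the cap. The mean particle number is

$$\nu(Q+1)u+\kappa_2^0(f_a,h)+\int_0^1(1-s)\,\kappa_3^s(f_a,f_a,h)\,ds .$$

The second term is $\int h\,(c_1+\sigma_a)\,dx=\nu(u-1)+\tilde O(1/Q)$. The third is $\lesssim1/r$ by Eq. (12), because $\mathrm{osc}\,h$ is supported in a strip of area $\lesssim r$.

We next come to the derivation of (i)–(iii) from the gap. Let $\phi_x$ be the normalized LLL coherent state at $x$, let $\psi(x)$ annihilate it, and put $\hat n_x=\psi^\dagger(x)\psi(x)$. Since $\int|\phi_x\rangle\langle\phi_x|\,dx=1$, $\psi$ is also the LLL field operator. For a $k$-particle function $\eta$ define $B[\eta]=(k!)^{-1/2}\int\bar\eta(y)\,\psi(y_k)\cdots\psi(y_1)\,dy$. By Schur's lemma,

$$H=\sum_l\int B[\xi_{lx}]^\dagger B[\xi_{lx}]\,dx,\qquad|\xi_{lx}(y)|\le C\exp\Bigl(-\sum_ir_{xy_i}^2/8\Bigr).\tag{16}$$

Here $\xi_{lx}$ is a bounded multiple of the highest-weight state along $x$ in multiplet $l$. The Gaussian bound holds because it involves only a bounded number of orbitals about $x$.

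For a normalized state $\Phi$ put $\mathcal D(x)=\langle1+\hat n_x^k\rangle$. For $1\le j\le k$,

$$\|\psi(y_1)\cdots\psi(y_j)\Phi\|^2\le C\sum_i\mathcal D(y_i).\tag{17}$$

This is trivial for fermions. For bosons, the left side can only increase when each $\psi$ is replaced by $\psi^\dagger$. It is then a moment of the positive Husimi distribution, and Eq. (17) follows from the inequality of arithmetic and geometric means. For bosons the contact term also gives $\sum_l\|B[\xi_{lx}]\Phi\|^2\ge c\,\mathcal D(x)-C$.

We need a bound on the chemical potential. Let $E_{N'}$ be the lowest energy of $N'$ particles. On $N'$-particle states, commuting the fields through $H$ gives

$$\int\psi(y)H\psi^\dagger(y)\,dy=(Q+1\pm N'\pm k)H+H',\tag{18}$$

with upper signs for bosons. Here $H'=\sum_l\iint b^\dagger b\,dx\,dy$, where $b$ is the graded commutator of $B[\xi_{lx}]$ with $\psi^\dagger(y)$. Hence $\langle H'\rangle\le C\int\mathcal D\,dx\le C(Q+\langle H\rangle)$. Since $\int\psi\psi^\dagger dy=Q+1\pm N'$, the variational principle gives $E_{N'+1}-E_{N'}\le C(1+E_{N'}/Q)$ for $N'<N$. Iterating from $E_0=0$ shows that $E_{N'}\le CQ$. These increments are therefore at most a constant $\mu>0$.

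It follows that the excitation energy controls the local density. For every $N$-particle state and every point $x_0$,

$$\mathcal D(x_0)\le C\,\langle1+H-E\rangle .\tag{19}$$

Only bosons require an argument. Let $\chi(y)=e^{-\alpha_0r_{x_0y}}$ with $\alpha_0\le1$, and let $S$ be the LLL projection of $1-\chi/2$. Pass all particles through a beam splitter with transmission amplitude $S$. The mean number lost is at most $\int\chi\langle\hat n_x\rangle dx$, so the energy of the transmitted state obeys

$$\sum_l\int\|B[S^{\otimes k}\xi_{lx}]\Phi\|^2dx\ \ge\ E-\mu\int\chi\,\mathcal D^{1/k}dx .$$

Inside $B$, the operator $S^{\otimes k}$ acts as multiplication by $\prod_i[1-\chi(y_i)/2]$. Replace each $\chi(y_i)$ by $\chi(x)$ and use Eqs. (16) and (17). The integrand on the left is then at most

$$\bigl[1-\chi(x)/2\bigr]\,\|B[\xi_{lx}]\Phi\|^2+C\alpha_0\,\chi(x)\int e^{-2r_{xy}}\mathcal D(y)\,dy .$$

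Keeping the contact term, we find

$$(c-C\alpha_0)\int\chi\mathcal D\,dx\le\langle H-E\rangle+\int\chi\,\bigl(C+\mu\mathcal D^{1/k}\bigr)dx .$$

For a small fixed $\alpha_0$, Young's inequality gives $\int\chi\mathcal D\,dx\le C\langle1+H-E\rangle$. Finally, Eqs. (16) and (17) give $\mathcal D(x_0)\le C+C\|\psi(x_0)^k\Phi\|^2\le C+C\int\chi\mathcal D\,dx$, which proves Eq. (19).

We now show that the gap strongly suppresses fluctuations of slowly varying functions of the guiding centers. This is an exponential version of an observation of Girvin, MacDonald and Platzman [22]. Label the orbitals about a pole by $m=0,\dots,Q$, and let $\alpha(m)$ be either $p\ln(m+\lambda)$ or $1/(m+\lambda)$. Each orbital has mean occupation $\nu$, so $\Gamma=\sum_j\alpha(m_j)-\nu\sum_m\alpha(m)$ has zero mean. We claim that for a sufficiently large constant $\lambda$,

$$\langle e^{\Gamma}\rangle_\Psi\le e^{1/2}.\tag{20}$$

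Let $\Phi\propto e^{t\Gamma}\Psi$ with $0\le t\le1/2$, so that $e^{t\Gamma}He^{-t\Gamma}\Phi=E\Phi$. The interaction conserves $\bar m=\sum_{i=1}^km_i/k$. Conjugating $V$ therefore involves only $\theta=\sum_i\alpha(m_i)-k\alpha(\bar m)$, in which the linear part of $\alpha$ cancels. Taking the Hermitian part gives

$$\langle H-E\rangle=\sum_l\int\Bigl(\|B[\xi_{lx}]\Phi\|^2-\|B[\cosh(t\theta)\xi_{lx}]\Phi\|^2+\|B[\sinh(t\theta)\xi_{lx}]\Phi\|^2\Bigr)dx .\tag{21}$$

Let $\|\eta\|_*$ be the least total absolute weight in a representation of $\eta$ as a superposition of products of coherent states. Equations (17) and (19) give $\|B[\eta]\Phi\|^2\le C\|\eta\|_*^2\langle1+H-E\rangle$. Since $\|\eta\|_*\le\int|\eta|\,dy$, we have $\|\xi_{lx}\|_*\le C$, and a product of orbitals has norm at most $C\prod_i(1+m_i)$. Also, $e^{i\varphi m}$ rotates coherent states into coherent states. Multiplication by a function of the $m_i$ therefore multiplies $\|\cdot\|_*$ by at most the $L^1$ norm of its Fourier transform.

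Put $\zeta=r_{0x}^2+\lambda$. In $\phi_y$ the variable $m$ is binomial with mean $r_{0y}^2$. By Eq. (16), the orbital amplitudes of $\xi_{lx}$ are thus at most $C\exp(-c\sum_i|m_i-r_{0x}^2|/\sqrt\zeta)$. Introduce a smooth cutoff that equals one on the box $|m_i-r_{0x}^2|\le\zeta^{0.55}$ and vanishes outside the doubled box.

On the doubled box, the derivatives of $\theta$ of order $j\ge0$ are $O(\zeta^{-0.9-0.55j})$. After the cutoff, $\sinh t\theta$ and $\cosh t\theta-1$ consequently have Fourier $L^1$ norms $O(t\zeta^{-0.9})$ and $O(t^2\zeta^{-1.8})$. Outside the smaller box these functions are at most $t$ and $t^2$ times a polynomial in the $m_i+\lambda$. Summing orbital by orbital, that region contributes less than any power of $1/\zeta$, with the same factors $t$ and $t^2$. All these constants are independent of $\lambda$. Since $\int\zeta^{-1.8}dx\le C\lambda^{-0.8}$, Eq. (21) gives

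$$\langle H-E\rangle\le Ct^2\lambda^{-0.8}\,\langle1+H-E\rangle .$$

For large $\lambda$ this implies $\langle H-E\rangle\le\Delta t^2/2$. With $Z(t)=\langle e^{t\Gamma}\rangle_\Psi$, hypothesis (2) now yields $Z(t)^2/Z(2t)=|\langle\Psi|\Phi\rangle|^2\ge1-t^2/2$. Hence $\ln Z(2t)\le2\ln Z(t)+t^2$. Iterating down to $t=0$, as in the argument of Aida and Stroock [23], and using $Z'(0)=0$ proves Eq. (20).

Properties (iii) and (i) follow at once. For a circularly symmetric $h$, $\mathbb E\prod_jh(w_j)$ is the expectation of the product of the orbital averages of $h$. For $h=u^p$ that average is

$$\prod_{i=1}^p\frac{m+i}{Q+1+i}\le\Bigl(\frac{m+\lambda}{Q+1}\Bigr)^p ,$$

provided $\lambda\ge p$. Equation (20) then gives $\mathbb Ee^{p\Lambda(f_a)}\le Q^Ce^{-pN}$. This is (iii), because $\mathbb E\Lambda(f_a)=-N$.

For (i), enclose the cell in a disk of radius $1$ centered at the pole. The weight of orbital $m$ in the disk decreases with $m$ and sums to at most $2$, so it is at most $2\lambda/(m+\lambda)$. For small $c$, the particle number $N_{\rm disk}$ therefore satisfies $\mathbb Ee^{cN_{\rm disk}}\le\langle e^{\sum_j1/(m_j+\lambda)}\rangle\le Q^C$, which gives (i).

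It remains to prove (ii). Position observables mix Landau levels, so we work in the Fock space of all levels, which is a graded tensor product over the cells. Add to $H-E$ the term $(\mu+\Delta)(N-\int\hat n_x\,dx)$, which penalizes each particle outside the LLL. By the bound on the chemical potential, the resulting operator still satisfies Eq. (2) on $N$-particle states. Its norm there is at most $Q^C$.

Following the strategy used for lattice bosons [24], project this operator on states with at most $N_*$ particles per cell. By (i), the discarded part of $\Psi$ has squared norm at most $Q^Ce^{-cN_*}$. The min–max principle then shows that the projected operator has a gap of at least $\Delta/2$, with a ground state within $Q^Ce^{-cN_*}$ of $\Psi$, after adjusting $c$ and $C$. We may assume this quantity is small, since otherwise the bound (ii) obtained below is trivial.

By Eq. (16), the projected operator is a constant plus a sum of number-conserving terms $h_\Omega$, each acting on a set $\Omega$ of at most $2k$ cells. For every cell, the sum of $|\Omega|\,\|h_\Omega\|\,e^{{\rm diam}\,\Omega}$ over the sets containing it is at most $J=CN_*^k$. Under this condition the Lieb–Robinson bound of Ref. [25] states that

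$$\|[X(t),Y]\|\le CQ\,e^{-d}\bigl(e^{2J|t|}-1\bigr)$$

for operators of norm at most one supported a distance $d$ apart. The bound is independent of the local dimension and applies to even fermionic operators.

Position observables commute with the projection and preserve $N$, so the clustering argument of Ref. [25] can be run within the $N$-particle sector. For real $X$ and $Y$, the spectral representation gives

$$\mathrm{Cov}(X,Y)=\frac{i}{2\pi}\int\langle[X(t),Y]\rangle\,e^{-\Delta t^2/2T}\,\frac{dt}{t}+O(e^{-\Delta T/8}).\tag{22}$$

Take $T=d/4J$, and use the Lieb–Robinson bound for $|t|\le T$ and the Gaussian factor beyond. The covariance in $\Psi$ is then at most $Q^C(e^{-cd/N_*^k}+e^{-cN_*})$. Choosing $N_*=\lceil d^{1/(k+1)}\rceil$ gives (ii) and completes the proof.

Hypothesis (2) is now known in two cases of interest. For fermions with the $V_1$ pseudopotential at $Q=3(N-1)$, it holds for large $N$ with $\Delta=1/25$ [15]; an independent proof of a gap is given in Ref. [16]. For bosons with the three-body contact interaction at $Q=N-2$ and even $N$, a computer-assisted proof gives $\Delta=2/15$ for large $N$ [17]. Equations (5)–(8) are therefore unconditional for the $1/3$ Laughlin state and the bosonic Moore–Read state. In the latter the offset tends to $1$, and the test atoms need $Q_t>N$. For the two-body contact interaction at $\nu=1/2$, $2/3$ and $3/4$, the fillings studied in Ref. [5], we take the gap on the sphere as a hypothesis, for which there is numerical support [26]. For rotationally invariant trial states with no known parent Hamiltonian, the first half of our argument reduces the same conclusions to properties (i)–(iii).

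The result has definite limits. It concerns the wave function (3), and we do not claim that this minimizes a particular Hamiltonian for the test atoms. It treats the full vortex, which in Jain and non-Abelian liquids is a composite of elementary quasiholes. The sphere has no edge, and the exponent $A$ is large, so the smallest orbits in few-atom traps remain a matter for numerical study. For large orbits, Eq. (5) shows that the offset does not depend on the interaction or on the type of topological order. A measured offset different from $\nu$ would mean that the liquid is not gapped in the sense of Eq. (2), or that the test atoms are not in the state (3).

---

[1] J. M. Leinaas and J. Myrheim, Nuovo Cimento B **37**, 1 (1977).

[2] F. Wilczek, Phys. Rev. Lett. **49**, 957 (1982).

[3] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[4] D. Arovas, J. R. Schrieffer, and F. Wilczek, Phys. Rev. Lett. **53**, 722 (1984).

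[5] Y. Zhang, G. J. Sreejith, N. D. Gemelke, and J. K. Jain, Phys. Rev. Lett. **113**, 160404 (2014); arXiv:1409.6251.

[6] D. Lundholm and N. Rougerie, Phys. Rev. Lett. **116**, 170401 (2016).

[7] T. Graß, B. Juliá-Díaz, N. Baldelli, U. Bhattacharya, and M. Lewenstein, arXiv:2004.13504.

[8] A. Muñoz de las Heras, E. Macaluso, and I. Carusotto, arXiv:2004.02477.

[9] N. Baldelli, B. Juliá-Díaz, U. Bhattacharya, M. Lewenstein, and T. Graß, arXiv:2102.02072.

[10] G. Lambert, D. Lundholm, and N. Rougerie, arXiv:2201.03518.

[11] S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, arXiv:1910.04908.

[12] A. Kapustin and N. Sopenko, arXiv:2006.14151.

[13] S. Bachmann, M. Corbelli, M. Fraas, and Y. Ogata, arXiv:2410.04736.

[14] M. Gattu and J. K. Jain, arXiv:2609.20985.

[15] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint, github.com/openai/math (2026).

[16] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

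[17] A. Seidel and X. Tang, arXiv:2612.41373.

[18] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[19] A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1981).

[20] B. Rider and B. Virág, Int. Math. Res. Not. **2007**, rnm006 (2007).

[21] Ph. A. Martin, Rev. Mod. Phys. **60**, 1075 (1988).

[22] S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[23] S. Aida and D. Stroock, Math. Res. Lett. **1**, 75 (1994).

[24] D. Kim and T. Kuwahara, arXiv:2411.02157.

[25] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); M. B. Hastings, arXiv:1008.5137, Theorem 1 and Sec. III.

[26] N. Regnault and T. Jolicoeur, Phys. Rev. Lett. **91**, 030402 (2003).
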